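\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\lsm}{\lesssim}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\PM}{PM_{\mathrm{ul}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Exact Sobolev range with rough potential]{The exact Sobolev range for the one-dimensional Schr\"odinger equation with a rough complex potential}
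\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We ask which Sobolev spaces on the line are propagated by the equation
\[
i\pd_tu+\pd_x^2u+\eta u=0,
\]
where $\eta$ is a complex-valued distribution. Bai, Lian and Wu found the best exponent that is valid for all $\eta\in L^r+L^\infty$. We replace these thresholds by necessary and sufficient conditions on the potential:

1) If $\eta\in L^1+L^\infty$, or more generally if the local Fourier transforms of $\eta$ are uniformly bounded, then for every $s\in\R$ the equation is well-posed in $H^s$ if and only if $\eta$ lies in the uniformly local space $H^{|s|-2}_{\ul}$.

2) If $s\ge2$, then, with no a priori assumption on $\eta$, the equation is well-posed in $H^s$ if and only if $(\re\eta)'\in H^{s-3}_{\ul}$ and $\im\eta\in H^{s-2}_{\ul}$. For real $\eta$ the same holds for all $s\ge1$.

3) If $1\le s<2$, this criterion is false for complex $\eta$. An imaginary part $W\in H^{s-2}_{\ul}$ gives well-posedness with every real part in $H^{s-2}_{\ul}$ if and only if the averages of $e^{-i\xi x}W$ over windows of length $\jb{\xi}^{s-1}$ are uniformly bounded.

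The proofs use a reciprocity identity, resolvent estimates, and trapped states of a Dirac operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&i\pd_tu+\pd_x^2u+\eta(x)u=0,\qquad (t,x)\in\R\times\R,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
where the potential $\eta$ is a complex-valued distribution. Rough real potentials model disordered media and point interactions, and the imaginary part describes gain and loss. The question is for which $s$ the flow preserves $H^s=H^s(\R)$.

Our starting point is the work of Bai, Lian and Wu \cite{BLW1}. For $\eta\in L^r+L^\infty$ they proved global well-posedness in $H^{\frac32-}$ if $r=1$, in $H^{\frac52-\frac1r}$ if $1<r\le2$, and in $H^2$ if $r>2$. They also showed that these exponents cannot be raised for the class as a whole. Thresholds of this kind were first obtained on the torus by Mauser, Wu and Zhao \cite{MWZ}, whose roughest class consists of the potentials with bounded Fourier coefficients. Higher dimensions are treated in \cite{BLW2}, and a singular coefficient in front of a nonlinearity in \cite{BCN}.

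Some results are available outside $L^1+L^\infty$. If $\eta$ is real and uniformly locally in $H^{-1}$, then $-\pd_x^2-\eta$ is self-adjoint with form domain $H^1$, so \eqref{eq} is well-posed in $H^1$; see Hryniv and Mykytyuk \cite{HM}. For complex $\eta$ in the same class, Mikhailets and Molyboga \cite{MM} showed that the operator is sectorial with spectrum inside a parabola, which does not give a Schr\"odinger flow. Hadama \cite{Ha} constructed the $L^2$ flow for complex potentials in $L^2_tH_x^{-\frac12+}(\R)$, a class that requires decay. For smooth real potentials of at most quadratic growth, Carles \cite{Ca1,Ca2} showed that $H^1$ is preserved exactly when the gradient of the potential is bounded.

These results do not tell us the range of $s$ for a given rough potential. Our aim is to determine that range.

\subsection{Main results}

If $s\ge1$, the product $\eta u$ is defined for all $u\in H^s$ precisely when $\eta\in H^{-s}_{\loc}$. Solutions are understood in the sense of distributions.

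\begin{definition}[Well-posedness]
Let $s\ge1$ and $\eta\in H^{-s}_{\loc}$. We call \eqref{eq} well-posed in $H^s$ if, for some $T>0$, each $u_0\in H^s$ has exactly one solution in $C([-T,T];H^s)$, and this solution depends continuously on $u_0$. The solutions are then global and form a strongly continuous group $U(t)$ on $H^s$. For $s<1$, we call \eqref{eq} well-posed in $H^s$ if it is well-posed in $H^1$ and $U(t)$ extends to a strongly continuous group on $H^s$. Ill-posed means not well-posed.
\end{definition}

Fix a real $\chi\in C_c^\infty((-1,1))$ whose translates $\chi_j=\chi(\cdot-j)$ satisfy $\sum_{j\in\Z}\chi_j^2=1$. We use the uniformly local spaces with norms
\[
\|f\|_{H^\sigma_{\ul}}=\sup_j\|\chi_jf\|_{H^\sigma},\qquad
\|f\|_{L^p_{\ul}}=\sup_j\|\chi_jf\|_{L^p},\qquad
\|f\|_{\PM}=\sup_j\|\widehat{\chi_jf}\|_{L^\infty}.
\]
The space $\PM$ of uniformly local pseudomeasures contains every $L^r+L^\infty$, $1\le r\le\infty$, and all translation-bounded complex measures. It is contained in $H^\sigma_{\ul}$ for $\sigma<-\frac12$. The basic condition is
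\begin{equation}\label{Cs}
(\re\eta)'\in H^{s-3}_{\ul}\quad\text{and}\quad \im\eta\in H^{s-2}_{\ul}.\tag{$C_s$}
\end{equation}

\begin{thm}\label{thmA}
\begin{enumerate}
\item Let $\eta\in\PM$ and $s\in\R$. Then \eqref{eq} is well-posed in $H^s$ if and only if $\eta\in H^{|s|-2}_{\ul}$.
\item Let $s\ge2$ and let $\eta\in H^{-s}_{\loc}$ be arbitrary. Then \eqref{eq} is well-posed in $H^s$ if and only if \eqref{Cs} holds. The same is true for all $s\ge1$ when $\im\eta\in\PM$, in particular when $\eta$ is real.
\end{enumerate}
\end{thm}

The next theorem shows that \eqref{Cs} always governs the dependence on $s$, and that its failure leads to non-existence.

\begin{thm}\label{thmB}
Let $s\ge1$ and $\eta\in H^{-s}_{\loc}$.
\begin{enumerate}
\item The equation \eqref{eq} is well-posed in $H^s$ if and only if \eqref{Cs} holds and \eqref{eq} is well-posed in $H^1$.
\item If \eqref{Cs} fails, the data that have a solution in $C([-T,T];H^s)$ for some $T>0$ form a meagre subset of $H^s$. When $\im\eta\in H^{-1}_{\ul}$, one may replace $[-T,T]$ by $[0,T]$.
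\end{enumerate}
\end{thm}

One might expect \eqref{Cs} to be sufficient for all $s\ge1$. Below $s=2$ this is false. The additional obstruction is measured by
\begin{equation}\label{Ms}
\M_s(W)=\sup_{y,\xi\in\R}\ \frac1{2\jb{\xi}^{s-1}}\Big|\int_\R W(x)\,e^{-i\xi x}\exp\Big(-\frac{|x-y|}{\jb{\xi}^{s-1}}\Big)dx\Big|,
\end{equation}
where $W\in H^{-1}_{\ul}$ and the integral is a duality pairing.

\begin{thm}\label{thmC}
Let $1\le s<2$.
\begin{enumerate}
\item Let $W\in H^{s-2}_{\ul}$ be real. Then \eqref{eq} with $\eta=V+iW$ is well-posed in $H^s$ for every real $V\in H^{s-2}_{\ul}$ if and only if $\M_s(W)<\infty$. If $\M_s(W)=\infty$, there is one such $V$ for which \eqref{eq} is ill-posed in every $H^\sigma$, $\sigma\ge1$.
\item There is a smooth, purely imaginary $\eta\in\bigcap_{\epsilon>0}H^{-\epsilon}_{\ul}$ for which \eqref{eq} is ill-posed in every $H^\sigma$, $\sigma\ge1$.
\end{enumerate}
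\end{thm}

\begin{remark}
\begin{enumerate}
\item The space $L^r+L^\infty$ is contained in $H^\sigma_{\ul}$ exactly for $\sigma<-\frac12$ if $r=1$, for $\sigma\le\frac12-\frac1r$ if $1<r\le2$, and for $\sigma\le0$ if $r>2$. So Theorem \ref{thmA}(1) contains the main theorems of \cite{BLW1}. The counterexamples there use potentials that vary with a frequency parameter. By Theorem \ref{thmB}(2), every fixed $\eta\in L^r+L^\infty$ outside $H^{s-2}_{\ul}$ is a counterexample, already for positive times.
\item Let $c\in\C\setminus\{0\}$. The exact range is $|s|<\frac52-\gamma$ for $\eta=c|x|^{-\gamma}$ with $0<\gamma<1$, and $|s|<\frac52$ for $\eta=c\sgn x$. It is $|s|<\frac32$ for $c\,\mathrm{p.v.}\frac1x$ and for every nonzero comb $\sum_nc_n\delta_n$ with bounded complex $c_n$. Among $s\ge1$, it is $s<\frac72$ for $\eta=|x|$.
\item We have $\M_1(W)\sim\|W\|_{\PM}$ by Lemma \ref{lem:window}. Hence, for $s=1$, the hypothesis $\im\eta\in\PM$ in Theorem \ref{thmA}(2) is the weakest condition on $\im\eta\in H^{-1}_{\ul}$ alone under which \eqref{Cs} is sufficient.
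\end{enumerate}
\end{remark}

\subsection{A discussion on the effects of the imaginary part}

The length in \eqref{Ms} has a simple heuristic explanation. A real potential of size one in $H^{s-2}_{\ul}$ may contain the oscillation $k^{2-s}\cos 2kx$, which reflects waves of frequency $k$ within a distance $k^{s-1}$. Two such mirrors trap a standing wave. The rate at which $W$ amplifies this wave involves the average of $e^{-2ikx}W$ over the trap. Thus $\M_s(W)<\infty$ plays the role of Mizohata's condition \cite{Mi} for complex first-order terms.

Two questions are left open. First, let $1\le s<2$. Theorem \ref{thmC} finds the exact condition that works for all real parts in $H^{s-2}_{\ul}$. For one particular complex potential outside the sufficient conditions of Theorems \ref{thmA} and \ref{thmC}, we have only the reduction to $H^1$ in Theorem \ref{thmB}, and no explicit test. Second, we do not study flows below $H^1$ that fail to preserve $H^1$.

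\subsection{The main difficulties and the method}

To prove that \eqref{Cs} is necessary we solve the equation for the potential, $\eta=-i\pd_t\log u-u_{xx}/u$, and average in time. The difficulty is to keep $u$ away from zero for a time that is uniform in space, while nothing is known about $\eta$. We use the product $u(t,x)u(-t,x)$, whose evolution does not involve $\eta$.

For sufficiency, the passage from $H^1$ to $H^s$ is a form of Kato's device of differentiating the equation in time \cite{Ka2}, which is also used in \cite{BLW2}. The main point is the $L^2$ bound. The mass is not conserved, $\eta$ does not decay, and the real part can trap waves of high frequency. We take the Laplace transform in time, in the spirit of Kato's theory of smooth perturbations \cite{Ka1}, and show that at energy $k^2$ it is a sum of plane waves whose amplitudes vary on the scale $\jb{k}^{s-1}$. An exponential change of unknown, as in Hairer and Labb\'e \cite{HL}, then leads from $L^2$ to $H^1$.

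For the necessity of $\M_s(W)<\infty$ we build the trap described above. We pass to a Dirac system by means of the quasi-derivative (see \cite{SS}) and perturb the zero mode of Jackiw and Rebbi \cite{JR}. Fefferman, Lee-Thorp and Weinstein \cite{FLW} used this mode to construct bound states of self-adjoint Schr\"odinger operators. A category argument then produces a single potential $V$.

\subsection{Organization of the paper}

Section \ref{sec:pre} collects notation and basic lemmas. Theorems \ref{thmB}, \ref{thmA} and \ref{thmC} are proved, in this order, in Sections \ref{sec:B}, \ref{sec:A} and \ref{sec:C}.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}

We write $\|\cdot\|$ for the $L^2(\R)$ norm, $\jb{\xi}=(1+\xi^2)^{1/2}$, and $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$. The pairing $\jb{f,g}=\int fg\,dx$ is \emph{bilinear}. For $L>0$ we put
\[
\|f\|_{H^\sigma_L}=(2\pi)^{-\frac12}\|\jb{L\xi}^\sigma\widehat f\|,\qquad H^\sigma=H^\sigma_1 .
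\]
The space $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives. We fix $\phi\in C_c^\infty((-2,2))$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$.

\subsection{Basic lemmas}

The first lemma is standard. The localization, product and composition theorems can be found in \cite{RS}. The uniformly local versions follow by applying the product estimate, or the inequality $\|g\|_{L^\infty}^2\le\|g\|\|g'\|$, on each unit interval.

\begin{lem}\label{lem:prod}
For $\sigma\in\R$ we have $\|f\|_{H^\sigma}^2\sim\sum_j\|\chi_jf\|_{H^\sigma}^2$. If $\tau>\frac12$ and $|\sigma|\le\tau$, then
\begin{align}
\|fg\|_{H^\sigma}&\lsm\|f\|_{H^\sigma_{\ul}}\|g\|_{H^\tau},\label{prod}\\
\|fg\|&\lsm\|f\|_{L^2_{\ul}}\|g\|^{\frac12}\|g\|_{H^1}^{\frac12}.\label{GN}
\end{align}
If $F\in C^\infty(\R^2;\C)$ and $F(0)=0$, then $f\mapsto F(f)$ is continuous on $H^\tau$ and bounded on bounded sets.
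\end{lem}

Fix $0\le\varrho\in C_c^\infty((-1,1))$ with integral one, and let $E(x)=\mathbf 1_{x>0}-\int_{-\infty}^x\varrho$. For $N\ge1$ define
\[
P_Nf=N\varrho(N\cdot)*f,\qquad J_Nf=E(N\cdot)*f,\qquad P=P_1,\qquad J=J_1 .
\]

\begin{lem}\label{lem:split}
Every distribution satisfies $f=(J_Nf)'+P_Nf$. The maps $J:H^\sigma_{\ul}\to H^{\sigma+1}_{\ul}$, $J:L^1_{\ul}\to L^\infty$ and $P:H^\sigma_{\ul}\to C_b^\infty$ are continuous. For $1\le s\le2$,
\begin{equation}\label{split}
\|J_Nf\|_{L^2_{\ul}}+N^{-1}\|P_Nf\|_{L^2_{\ul}}\lsm N^{1-s}\|f\|_{H^{s-2}_{\ul}}.
\end{equation}
\end{lem}

\begin{proof}
The function $E$ is bounded and $E'=\delta-\varrho$. The symbols of $J_N$ and $N^{-1}P_N$ are bounded by $C(N+|\xi|)^{-1}\le CN^{1-s}\jb{\xi}^{s-2}$. All kernels are supported in $[-1,1]$, so the resulting global estimates localize.
\end{proof}

If \eqref{Cs} holds, then taking $\ell=P\re\eta$ and $q=J((\re\eta)')+i\im\eta$ gives
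\begin{equation}\label{dec}
\eta=\ell+q,\qquad \ell\text{ real},\qquad \ell'\in C_b^\infty,\qquad q\in H^{s-2}_{\ul}.
\end{equation}
We will use the truncations $\ell_n(x)=\ell(0)+\int_0^x\phi(x'/n)\ell'(x')\,dx'$. They belong to $C_b^\infty$ and agree with $\ell$ on $[-n,n]$, and $\ell_n',\ell_n''$ are bounded uniformly in $n$.

\begin{lem}[Reciprocity]\label{lem:rec}
Let $s\ge1$, $\eta\in H^{-s}_{\loc}$, and let $u,\tilde u$ be solutions of the equation that are weakly continuous in $H^s$. Then, wherever both are defined,
\begin{equation}\label{rec}
\pd_t\big[u(t)\tilde u(t_0-t)\big]=i\pd_x\big[u_x(t)\tilde u(t_0-t)-u(t)\tilde u_x(t_0-t)\big].
\end{equation}
If both are defined between $0$ and $t_0$, then $\jb{u(t_0),\tilde u(0)}=\jb{u(0),\tilde u(t_0)}$.
\end{lem}

\begin{proof}
Locally in time, $u,\tilde u\in L^\infty_tH^s$ and $u_t,\tilde u_t\in L^\infty_tH^{-s}_{\loc}$. By \eqref{prod} and mollification in $t$, the Leibniz rule applies. The two terms containing $\eta$ cancel, which gives \eqref{rec}. Both brackets in \eqref{rec} are bounded in $L^1_x$, so we may integrate in $x$.
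\end{proof}

In particular, if every datum has a solution on $[-T,T]$, then $\tilde u(0)$ is arbitrary, and solutions are unique on every time interval.

We call $\eta\in H^{-1}_{\loc}$ \emph{$M$-admissible} if every $u_0\in H^1$ has a weakly continuous solution $u:[-1,1]\to H^1$ with $\|u(t)\|_{H^1}\le M\|u_0\|_{H^1}$. We call it \emph{admissible} if this holds for some $M$.

\begin{lem}\label{lem:adm}
\begin{enumerate}
\item If $\eta$ is $M$-admissible, then \eqref{eq} is well-posed in $H^\sigma$ for $|\sigma|\le1$, with $\|U(t)\|_{H^\sigma\to H^\sigma}\le M^{1+|t|}$ and $\jb{U(t)f,g}=\jb{f,U(t)g}$.
\item If $\eta\in H^{-1}_{\loc}$ and \eqref{eq} is well-posed in $H^s$ for some $s\ge1$, then $\eta$ is admissible.
\item For fixed $M$, the set of $M$-admissible potentials is closed in $H^{-1}_{\loc}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:rec}, the solutions are unique and form a weakly continuous group on $H^1$ that is symmetric for the bilinear pairing. It is strongly continuous by \cite[Theorem I.5.8]{EN}. Symmetry transfers the bound from $H^1$ to $H^{-1}$. Interpolation and density give the rest.

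(2) In the same way, $U(t)$ is bounded on $H^{-s}$, hence on $H^1$, uniformly for $|t|\le1$. A limit of solutions in $C([-1,1];H^1)$ is a solution.

(3) Let $\eta_n\to\eta$, and let $u_n$ be the corresponding solutions with datum $u_0$. They are bounded in $H^1$ and uniformly Lipschitz in $t$ with values in $H^{-1}_{\loc}$. So a subsequence converges weakly in $H^1$, for every $t$, to a weakly continuous $u$ with the same bound. For a test function $g$ we have $\jb{\eta_n,u_n(t)g}\to\jb{\eta,u(t)g}$ boundedly in $t$. Hence $u$ solves \eqref{eq}.
\end{proof}

For $W\in H^{-1}_{\ul}$ and $L>0$ we set
\begin{gather*}
c_L(y,\xi)=\frac1{2L}\jb{W,e^{-i\xi x}e^{-|x-y|/L}},\\
A_L(\xi)=\sup_y|c_L(y,\xi)|,\qquad A_L^*(\xi)=\sup_{|\xi'-\xi|\le|\xi|/2}A_L(\xi').
\end{gather*}
Thus $\M_s(W)=\sup_\xi A_{\jb{\xi}^{s-1}}(\xi)$.

\begin{lem}\label{lem:window}
If $L\le L'$, then $A_{L'}\le A_L\le2(L'/L)^2A_{L'}$. Moreover, $\M_1(W)\sim\|W\|_{\PM}$.
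\end{lem}

\begin{proof}
We have $c_L(\cdot,\xi)=(1-L^2\pd^2)^{-1}(e^{-i\xi x}W)$, and $(1-L^2\pd^2)^{-1}$ is a contraction on $L^\infty$. For any $L_1,L_2>0$ and $r=L_1^2/L_2^2$,
\[
c_{L_2}=r\,c_{L_1}+(1-r)(1-L_2^2\pd^2)^{-1}c_{L_1}.
\]
This proves the first claim. Next, $\widehat{\chi_jW}(\xi)=\jb{c_1(\cdot,\xi),\chi_j-\chi_j''}$, so $\|W\|_{\PM}\lsm\M_1(W)$. Conversely, the Fourier transform of $\chi_je^{-|x-y|}$ has $L^1$ norm at most $C\|\chi_je^{-|x-y|}\|_{H^1}\lsm e^{-|j-y|}$. Writing $W=\sum_j\chi_j(\chi_jW)$ gives the reverse bound.
\end{proof}

\begin{lem}[Bilinear estimate]\label{lem:bil}
Let $\frac12<\theta\le1$, $L\ge L_0>0$, $\xi\in\R$ and $a,b\in H^1$. Then
\begin{align*}
|\jb{W,e^{-i\xi x}ab}|\le{}&C_0A_L^*(\xi)\|a\|_{H^\theta_L}\|b\|_{H^\theta_L}\\
&+C\|W\|_{H^{-1}_{\ul}}\big(\|a\|_{H^1}\|b\|_{H^\theta_L}+\|a\|_{H^\theta_L}\|b\|_{H^1}\big),
\end{align*}
where $C_0$ depends only on $\theta$, and $C$ only on $\theta$ and $L_0$.
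\end{lem}

\begin{proof}
Let $a_j=\chi_j(x/L)a$, $b_j=\chi_j(x/L)b$, $W_j=e^{-|x-jL|/L}W$ and $G_j=e^{|x-jL|/L}a_jb_j$. Then
\[
\jb{W,e^{-i\xi x}ab}=\frac1{2\pi}\sum_j\int\widehat{W_j}(\xi-\tau)\widehat{G_j}(\tau)\,d\tau .
\]
By Cauchy--Schwarz, $\|a_j\|_{L^\infty}\le\|\widehat{a_j}\|_{L^1}\lsm L^{-1/2}\|a_j\|_{H^\theta_L}$, and likewise for $b_j$.

On $|\tau|\le|\xi|/2$ we have $|\widehat{W_j}(\xi-\tau)|\le2LA_L^*(\xi)$. The function $e^{|x|}\phi(x)$ has an integrable Fourier transform, and the $L^1$ norm of the Fourier transform is invariant under translations and dilations. Hence
\[
\|\widehat{G_j}\|_{L^1}\lsm\|\widehat{a_j}\|_{L^1}\|\widehat{b_j}\|_{L^1}\lsm L^{-1}\|a_j\|_{H^\theta_L}\|b_j\|_{H^\theta_L}.
\]
On $|\tau|>|\xi|/2$ we have $\jb{\xi-\tau}\le3\jb{\tau}$, so this region contributes at most $C\|W_j\|_{H^{-1}}\|G_j\|_{H^1}$. Here $\|W_j\|_{H^{-1}}\le CL^{1/2}\|W\|_{H^{-1}_{\ul}}$ by \eqref{prod}, and
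\[
\|G_j\|_{H^1}\le CL^{-\frac12}\big(\|a_j\|_{H^1}\|b_j\|_{H^\theta_L}+\|a_j\|_{H^\theta_L}\|b_j\|_{H^1}\big).
\]
We sum in $j$ by Cauchy--Schwarz and the rescaled localization property in Lemma \ref{lem:prod}.
\end{proof}

\section{The proof of Theorem \ref{thmB}}\label{sec:B}

\subsection{Well-posedness in $H^s$}

\begin{prop}\label{prop:lift}
Let $s\ge1$. If $\eta$ is admissible and satisfies \eqref{Cs}, then \eqref{eq} is well-posed in $H^s$.
\end{prop}

\begin{proof}
Write $\eta=\ell+q$ as in \eqref{dec} and let $B=\lambda_0-\pd_x^2-q$. Since $q=(Jq)'+Pq$, estimate \eqref{GN} gives $|\jb{q,|f|^2}|\le\frac12\|f\|_{H^1}^2+C\|f\|^2$. By the Lax--Milgram lemma, $B:H^1\to H^{-1}$ is invertible if $\lambda_0$ is large.

Let $1\le\sigma\le s$. If $Bf\in H^{\sigma-2}$ and $f\in H^\tau$ with $\tau\ge1$, then $qf\in H^{\min\{\tau,\sigma-2\}}$ by \eqref{prod}, and so $f\in H^{\min\{\tau+2,\sigma\}}$. Hence $B:H^\sigma\to H^{\sigma-2}$ is an isomorphism. Put
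\[
\Gamma=[B,\ell]=-2\ell'\pd_x-\ell'',\qquad G=B^{-1}\Gamma,\qquad \widetilde U(t)=B^{-1}U(t)B .
\]
Then $G$ is bounded on $H^\sigma$. By Lemma \ref{lem:adm}, $\widetilde U$ is a strongly continuous group on $H^1$. We claim that for $f\in H^1$ the function $w=\widetilde U(t)f$ solves
\begin{equation}\label{conj}
iw_t+w_{xx}+\eta w=Gw .
\end{equation}

By density we may assume $Bf\in H^1$. Let $u=U(t)Bf$ and $u_R=\phi(x/R)u$. Then
\[
i\pd_tu_R=(B-\lambda_0-\ell)u_R+e_R,
\]
where $e_R\to0$ in $L^2$ as $R\to\infty$, locally uniformly in $t$. For compactly supported $g\in H^1$ we have
\[
B^{-1}(\ell g)=\ell B^{-1}g-GB^{-1}g .
\]
Indeed, this is immediate for the bounded functions $\ell_n$, and it passes to the limit in distributions. So $w_R=B^{-1}u_R$ satisfies $i\pd_tw_R=(B-\lambda_0-\ell+G)w_R+B^{-1}e_R$. Letting $R\to\infty$ proves \eqref{conj}.

Now suppose that $U$ is a strongly continuous group on $H^{\sigma-2}$, where $1\le\sigma\le s$. Then $\widetilde U$ is one on $H^\sigma$. For $u_0\in H^\sigma$, Picard iteration gives a solution $u\in C(\R;H^\sigma)$ of
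\[
u(t)=\widetilde U(t)u_0+i\int_0^t\widetilde U(t-t')Gu(t')\,dt'
\]
that depends continuously on $u_0$. By \eqref{conj} it solves \eqref{eq}, so $u=U(t)u_0$. Thus $U$ is a strongly continuous group on $H^\sigma$. Starting from an exponent in $[-1,1]$, we reach $s$ in finitely many steps.
\end{proof}

\subsection{Ill-posedness when \eqref{Cs} fails}

\begin{prop}\label{prop:nec}
Let $s\ge1$ and $\eta\in H^{-s}_{\loc}$. Let $I=[-T,T]$, or let $I=[0,T]$ and $\im\eta\in H^{-1}_{\ul}$. If the set of data that have a solution in $C(I;H^s)$ is not meagre in $H^s$, then \eqref{Cs} holds.
\end{prop}

\begin{proof}
The solutions form a closed subspace of $C(I;H^s)$. By the open mapping theorem, the map $u\mapsto u(0)$ from this subspace to $H^s$ is onto and open. So there is $M$ such that, for every $y\in\R$, the datum $\phi((x-y)/2)$ has a solution with $\sup_I\|u(t)\|_{H^s}\le M$. The constants below do not depend on $y$. Let $\Omega=(y-2,y+2)$.

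If $I=[-T,T]$, set $F(t)=u(t)u(-t)$. By \eqref{rec}, $\pd_tF$ is bounded in $H^{-1}$. If $I=[0,T]$, set $F=|u|^2$. Then
\[
\pd_tF=-2\pd_x\im(\bar uu_x)-2(\im\eta)|u|^2
\]
is again bounded in $H^{-1}$. In both cases $F$ is bounded in $H^1$, and interpolation gives
\[
\|F(t)-F(0)\|_{L^\infty}\lsm\|F(t)-F(0)\|_{H^{3/4}}\lsm|t|^{\frac18}.
\]
Since $F(0)=1$ on $\Omega$ and $u$ is bounded, there are $t_1,c>0$ such that $|u|\ge c$ on $[0,t_1]\times\Omega$. By Lemma \ref{lem:prod}, $1/u$ and $\log|u|$ are bounded in $C([0,t_1];H^s(\Omega))$.

Let $\log u$ be the continuous branch on this rectangle that vanishes at $t=0$. For small $h$,
\[
\log u(t+h)-\log u(t)=\big(u(t+h)-u(t)\big)\int_0^1\frac{dr}{(1-r)u(t)+ru(t+h)},
\]
and the integral tends to $1/u(t)$ in $H^s(\Omega)$ as $h\to0$. Since $u\in C^1_tH^{-s}_{\loc}$, we obtain $\pd_t\log u=u_t/u$. Dividing the equation by $u$ and integrating in time, we find
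\[
t_1\eta=-i\log u(t_1)-\int_0^{t_1}\frac{u_{xx}}u\,dt\qquad\text{in }\Omega .
\]
The integral is bounded in $H^{s-2}(\Omega)$ by \eqref{prod}, because $|s-2|\le s$. The first term on the right has imaginary part $-\log|u(t_1)|$, which is bounded in $H^s(\Omega)$. Its derivative $-iu_x(t_1)/u(t_1)$ is bounded in $H^{s-1}(\Omega)$. Hence $\im\eta$ is bounded in $H^{s-2}(\Omega)$ and $\eta'$ is bounded in $H^{s-3}(\Omega)$, uniformly in $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (2) follows from Proposition \ref{prop:nec} with $T=1/n$, $n\ge1$. If \eqref{eq} is well-posed in $H^s$, then \eqref{Cs} holds by (2). In particular $\eta\in H^{-1}_{\loc}$, and Lemma \ref{lem:adm} gives well-posedness in $H^1$. The converse is Proposition \ref{prop:lift}.
\end{proof}

\section{The proof of Theorem \ref{thmA}}\label{sec:A}

The following proposition supplies the $H^1$ theory for both Theorem \ref{thmA} and Theorem \ref{thmC}.

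\begin{prop}\label{prop:H1}
Let $1\le s<2$, let $\eta=\ell+q$ be as in \eqref{dec}, and suppose that $W=\im q$ satisfies $\M_s(W)<\infty$. If $s=1$ or $\ell=0$, then $\eta$ is admissible.
\end{prop}

\subsection{Resolvent estimates}

Fix $1\le s<2$. For $k\ge0$ put $\Lambda=\jb{k}^{s-1}$ and
\[
d(\xi)=\dist(\xi,\{0,k,-k\}),\qquad m_k=1+d+(\Lambda d)^{\frac1s},\qquad \|v\|_{X_k}=\|m_k\widehat v\| .
\]
Cutting $\widehat v$ at $\pm k/2$, we write any $v\in H^1$ as
\begin{equation}\label{amp}
v=\sum_{n=-1}^1e^{inkx}a_n,\qquad \|a_n\|\le\|v\|,\qquad \|a_n\|_{H^1}+\|a_n\|_{H^{1/s}_\Lambda}\lsm\|v\|_{X_k}.
\end{equation}
By \eqref{GN},
\begin{equation}\label{GNX}
\|Fv\|\lsm\|F\|_{L^2_{\ul}}\|v\|^{\frac12}\|v\|_{X_k}^{\frac12}.
\end{equation}
If $|\xi'|\le3k$, then $\jb{\xi'}^{s-1}\le3\Lambda$, and Lemma \ref{lem:window} gives $A_\Lambda(\xi')\le18A_{3\Lambda}(\xi')\le18\M_s(W)$. We expand $|v|^2$ using \eqref{amp} and apply Lemma \ref{lem:bil} with $\theta=1/s$, $L=\Lambda$ and $\xi\in\{0,\pm k,\pm2k\}$. This yields
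\begin{equation}\label{form}
|\jb{W,|v|^2}|\lsm\big(\M_s(W)+\|W\|_{H^{-1}_{\ul}}\big)\|v\|_{X_k}^2 .
\end{equation}
The constants in \eqref{amp}--\eqref{form} do not depend on $k$. We write $R_0(z)=(\pd_x^2+z)^{-1}$.

\begin{lem}\label{lem:res}
Let $q\in H^{s-2}_{\ul}$, $|\im z|\ge1$ and $k=|\re z|^{1/2}$. If $v\in H^1$ solves $v''+qv+zv=f+g$ with $f\in L^2$ and $g\in H^{-1}$, then
\[
\|v\|_{X_k}\le C\big(\|v\|+\|R_0(z)f\|_{X_k}+\Lambda\|g\|_{H^{-1}}\big),
\]
where $C$ depends only on $s$ and on a bound for $\|q\|_{H^{s-2}_{\ul}}$.
\end{lem}

\begin{proof}
Let $\nu\ge1$ be chosen below, let $N=\nu+k$, and put $\|F\|_Y=\|(N+|\xi|)^{-1}\widehat F\|$. We have $m_k\lsm1+\Lambda||\xi|-k|$ and $|\xi^2-z|\ge|\xi^2-k^2|$. Considering the cases $k+|\xi|\le\nu$ and $k+|\xi|>\nu$ separately, we get
\[
m_k(\xi)\lsm\nu^2+\Lambda\frac{|\xi^2-z|}{N+|\xi|}.
\]
We apply this to $v-R_0(z)f=R_0(z)(g-qv)$ and obtain
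\begin{equation}\label{res1}
\|v\|_{X_k}\lsm\nu^2\big(\|v\|+\|R_0(z)f\|_{X_k}\big)+\Lambda\|g\|_{H^{-1}}+\Lambda\|qv\|_Y .
\end{equation}

By \eqref{split} at frequency $\jb{k}$, we can write $q=Q'+q_0$ with $\|Q\|_{L^2_{\ul}}\lsm\Lambda^{-1}$ and $\|q_0\|_{L^2_{\ul}}\lsm N\Lambda^{-1}$. We estimate $\|qv\|_Y$ by duality. Let $N\|\psi\|+\|\psi'\|\le1$. Then $\psi_n=e^{inkx}\psi$ satisfies $\|\psi_n\|\le N^{-1}$ and $\|\psi_n'\|\le1$ for $|n|\le1$. With $a_n$ as in \eqref{amp}, estimate \eqref{GN} gives
\begin{align*}
|\jb{q,a_n\psi_n}|&\le\|a_n'\|\|Q\psi_n\|+\|Qa_n\|\|\psi_n'\|+\|q_0a_n\|\|\psi_n\|\\
&\lsm\Lambda^{-1}\big(N^{-\frac12}\|a_n\|_{H^1}+\|a_n\|^{\frac12}\|a_n\|_{H^1}^{\frac12}\big).
\end{align*}
Hence
\[
\Lambda\|qv\|_Y\lsm\nu^{-\frac12}\|v\|_{X_k}+\|v\|^{\frac12}\|v\|_{X_k}^{\frac12}.
\]
The implicit constants do not depend on $\nu$. We insert this in \eqref{res1}, take $\nu$ large, and use Young's inequality.
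\end{proof}

\begin{lem}\label{lem:free}
Uniformly in $\omega\ge1$,
\[
\int_\R\|R_0(\lambda+i\omega)f\|_{X_{|\lambda|^{1/2}}}^2\,d\lambda\lsm\|f\|^2 .
\]
\end{lem}

\begin{proof}
It suffices to show that
\[
\sup_{\xi\ge0}\int_0^\infty\frac{m_k(\xi)^2}{(1+|\xi^2-k^2|)^2}\,k\,dk<\infty .
\]
Let $\theta=1/s>\frac12$ and $N=1+\xi$. Since $d\le\xi$ and $\Lambda^\theta=\jb{k}^{1-\theta}$, we have $m_k\lsm1+d^\theta(N+k)^{1-\theta}$. The term $1$ contributes at most $1$. For $k\le2N$ we use $d\le|k-\xi|$ and $1+|\xi^2-k^2|\gtrsim N|k-\xi|$. For $k>2N$ we use $d\le N$. So the second term contributes at most a constant times
\[
N^{1-2\theta}\int_0^{2N}|k-\xi|^{2\theta-2}\,dk+N^{2\theta}\int_{2N}^\infty k^{-1-2\theta}\,dk\lsm1 .\qedhere
\]
\end{proof}

\subsection{Global well-posedness in $H^1$}

\begin{proof}[Proof of Proposition \ref{prop:H1}]
Let $K$ be a bound for $\|\ell'\|_{L^\infty}+\|\ell''\|_{L^\infty}+\|q\|_{H^{s-2}_{\ul}}+\M_s(W)$. The potentials $\ell_n+P_nq\in C_b^\infty$ converge to $\eta$ in $H^{-1}_{\loc}$. They satisfy this bound with $CK$ in place of $K$, because $P_n$ is an average of translations. By Lemma \ref{lem:adm}(3), we may therefore assume $\ell,q\in C_b^\infty$, so that $U(t)$ exists on every $H^\sigma$. We must bound it on $H^1$ for $|t|\le1$ in terms of $K$. All constants below depend only on $K$ and $s$.

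\emph{Step 1: the $L^2$ bound.} Let $\omega_0$ be the growth bound of $U$ on $L^2$ as $t\to+\infty$, so that $\|U(t)\|_{L^2\to L^2}\ge e^{\omega_0t}$ for all $t>0$. Let $\omega>\omega_0$, $\omega\ge1$, and $u(t)=U(t)u_0$. For $z=\lambda+i\omega$, the function $v_\lambda=\int_0^\infty e^{izt}u(t)\,dt$ belongs to $H^2$ and solves
\[
v_\lambda''+\eta v_\lambda+zv_\lambda=iu_0 .
\]
We multiply the identity $\frac d{dt}\|u\|^2=-2\jb{W,|u|^2}$ by $e^{-2\omega t}$, integrate over $t>0$, and use Plancherel's theorem in $t$. This gives
\begin{equation}\label{mass}
\omega\mathcal I+\int_\R\jb{W,|v_\lambda|^2}\,d\lambda=\pi\|u_0\|^2,
\end{equation}
where
\[
\mathcal I=\int_\R\|v_\lambda\|^2\,d\lambda=2\pi\int_0^\infty e^{-2\omega t}\|u(t)\|^2\,dt<\infty .
\]
We claim that, with $C_*\ge1$ independent of $\omega$,
\begin{equation}\label{key}
\int_\R|\jb{W,|v_\lambda|^2}|\,d\lambda\le C_*\big(\mathcal I+\|u_0\|^2\big).
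\end{equation}
If $\ell=0$, this follows directly from \eqref{form} and Lemmas \ref{lem:res} and \ref{lem:free}. If $s=1$, then $\Lambda=1$ and we localize. The function $v_j=\chi_jv_\lambda$ solves
\begin{gather*}
v_j''+qv_j+(z+\ell(j))v_j=i\chi_ju_0+g_j,\\
g_j=2(\chi_j'v_\lambda)'-\chi_j''v_\lambda-(\ell-\ell(j))\chi_jv_\lambda,
\end{gather*}
and $\|g_j\|_{H^{-1}}\lsm\|v_\lambda\|_{L^2(j-1,j+1)}$. The real number $\ell(j)$ only translates $\lambda$. So the same three estimates give
\[
\int_\R|\jb{W,|v_j|^2}|\,d\lambda\lsm\int_\R\|v_\lambda\|_{L^2(j-1,j+1)}^2\,d\lambda+\|\chi_ju_0\|^2 .
\]
Summing in $j$ proves \eqref{key}.

Put $\omega_1=C_*+1$. By \eqref{mass} and \eqref{key}, $\mathcal I\lsm\|u_0\|^2$ whenever $\omega>\omega_0$ and $\omega\ge\omega_1$. For such $\omega$ and all $t>0$, symmetry and Cauchy--Schwarz give
\[
t\,|\jb{U(t)f,g}|=\Big|\int_0^t\jb{U(t')f,U(t-t')g}\,dt'\Big|\le Ce^{\omega t}\|f\|\|g\| .
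\]
If $\omega_0\ge\omega_1$, letting $\omega\downarrow\omega_0$ would give $e^{\omega_0t}\le Ct^{-1}e^{\omega_0t}$ for all $t>0$, which is false. So we may take $\omega=\omega_1$, and $U(t)$ is uniformly bounded on $L^2$ for $1\le t\le3$. The function $\bar u(-t)$ solves the equation with potential $\bar\eta$, so the same holds for $-3\le t\le-1$. Since $U(t)=U(t+2)U(-2)$, it also holds for $|t|\le1$.

\emph{Step 2: the $H^1$ bound.} Let $h_1=J^2q$, $h_2=J^2((h_1')^2)$ and $h=h_1+h_2$. By Lemma \ref{lem:split}, $h_1$ is bounded in $H^1_{\ul}$, and $h_2,h_2'$ are bounded in $L^\infty$. Since $(J^2f)''=f-(2P-P^2)f$, the function
\[
p:=q-h''+(h')^2=(2P-P^2)\big(q+(h_1')^2\big)+2h_1'h_2'+(h_2')^2
\]
is bounded in $L^2_{\ul}$. With $B_0=-\pd_x^2-q$ we have
\[
-e^hB_0(e^{-h}g)=g''-2h'g'+pg .
\]
By \eqref{GN}, the last two terms have $L^2$ norm at most $\frac12\|g''\|+C\|g\|$. Therefore
\begin{equation}\label{equiv}
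\|e^hf\|_{H^2}\sim\|f\|+\|B_0f\|,\qquad \|e^hf\|_{H^\sigma}\sim\|f\|_{H^\sigma}\quad(\sigma=0,1).
\end{equation}
For $u_0\in H^2$ and $\Gamma=[B_0,\ell]=-2\ell'\pd_x-\ell''$, Duhamel's formula reads
\[
B_0u(t)=U(t)B_0u_0+i\int_0^tU(t-t')\Gamma u(t')\,dt' .
\]
Here $\|\Gamma u\|\lsm\|u\|_{H^1}\lsm\|e^hu\|_{H^2}$. By Step 1, \eqref{equiv} and Gronwall's inequality, $e^hU(t)e^{-h}$ is uniformly bounded on $L^2$ and on $H^2$ for $|t|\le1$. By interpolation it is uniformly bounded on $H^1$, and by \eqref{equiv} so is $U(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(2) Necessity is part of Theorem \ref{thmB}. Assume \eqref{Cs}. If $s\ge2$, then $\im\eta\in L^2_{\ul}\subset\PM$. So in both cases $\M_1(\im\eta)<\infty$ by Lemma \ref{lem:window}. Proposition \ref{prop:H1}, with exponent $1$, shows that $\eta$ is admissible, and Proposition \ref{prop:lift} applies.

(1) For $\eta\in\PM\subset H^{-1}_{\ul}$, the function $\ell=P\re\eta$ lies in $C_b^\infty$. So \eqref{Cs} is equivalent to $\eta\in H^{s-2}_{\ul}$, and the case $s\ge1$ follows from (2). For $|s|\le1$ both statements are true, by Lemma \ref{lem:adm}(1). For $s<-1$, the symmetry of $U(t)$ shows that it extends to a strongly continuous group on $H^s$ if and only if it restricts to one on $H^{-s}$.
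\end{proof}

\section{The proof of Theorem \ref{thmC}}\label{sec:C}

If $\M_s(W)<\infty$, well-posedness in $H^s$ follows from Proposition \ref{prop:H1} with $\ell=0$ and Proposition \ref{prop:lift}. By Lemma \ref{lem:adm}(2), the remaining assertions amount to finding potentials that are not admissible.

\subsection{Ill-posedness for an explicit potential}

\begin{lem}\label{lem:quasi}
Let $\eta\in H^{-1}_{\ul}$ be $M$-admissible and let $p\in L^1_{\ul}$. If $u\in H^1$, $z\in\C$ and $f=u''+(\eta+p)u+zu\in L^2$, then
\[
|\im z|\,\|u\|\le C\big(\|u\|+\|f\|\big),
\]
where $C$ depends only on $M$ and on bounds for $\|\eta\|_{H^{-1}_{\ul}}$ and $\|p\|_{L^1_{\ul}}$.
\end{lem}

\begin{proof}
We may assume $\|u\|=1$ and $\gamma=|\im z|\ge1+2\log M$. With $\pm$ the sign of $\im z$, let
\[
\psi=-i\int_0^{\pm\infty}e^{izt}U(t)\bar u\,dt .
\]
By Lemma \ref{lem:adm}(1), $\psi\in H^1$, $\|\psi\|\le2M/\gamma$, and $\psi''+\eta\psi+z\psi=\bar u$. Lemma \ref{lem:res} with exponent $1$, applied with the potentials $\eta$ and $\eta+p$, gives $\|\psi\|_{X_k}\lsm1$ and $\|u\|_{X_k}\lsm1+\|f\|$. Using \eqref{GNX} with $F=|p|^{1/2}$, we find
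\[
1=\jb{u,\bar u}=\jb{f,\psi}-\jb{pu,\psi}\lsm\frac{\|f\|}\gamma+\Big(\frac{1+\|f\|}\gamma\Big)^{\frac12}.
\]
Hence $\gamma\lsm1+\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Let $k_n=2^n$, $x_n=10^n$ and
\[
\eta(x)=2i\sum_{n\ge1}n\,\phi\Big(\frac{x-x_n}{k_n}\Big)\cos(2k_nx).
\]
The summands have well separated supports, and the $n$th has $H^{-\epsilon}_{\ul}$ norm $O(nk_n^{-\epsilon})$. So $\eta\in H^{-\epsilon}_{\ul}$ for all $\epsilon>0$. With $k=k_n$, put
\[
z=k^2-in,\qquad g=\cos kx+\frac{in}{8k^2}\cos3kx,\qquad u=\phi\Big(\frac{2(x-x_n)}k\Big)g .
\]
On the support of $u$ we have $\eta=2in\cos2kx$. The identity $2\cos2kx\cos kx=\cos kx+\cos3kx$ then gives $g''+\eta g+zg=O(n^2k^{-2})$ there. The terms containing derivatives of the cut-off are $O(1)$. Hence $\|u''+\eta u+zu\|\lsm k^{1/2}\sim\|u\|$, while $|\im z|=n\to\infty$. By Lemma \ref{lem:quasi}, $\eta$ is not admissible.
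\end{proof}

\subsection{Trapped states}

Fix $1\le s<2$, a real $W\in H^{s-2}_{\ul}$, and $\theta\in(\frac12,\frac1s)$. Write $W=w'+w_0$ with the real functions $w=JW\in H^{s-1}_{\ul}$ and $w_0=PW\in L^\infty$. Let $\beta>0$ be a parameter. From now on, $C$ may depend on $s,\theta,W,\beta$, while $C_0$ depends only on $\theta$. No constant, and no lower bound on $k$, depends on $y$.

For any $L\ge\beta/2$, put $w_{y,L}=e^{-|x-y|/L}w$. Then $\|w_{y,L}\|_{L^1}\le CL$, and integration by parts gives
\begin{equation}\label{cw}
\Big|c_L(y,\xi)-\frac{i\xi}{2L}\widehat{w_{y,L}}(\xi)\Big|\le C,\qquad A_L(\xi)\le C\jb{\xi}.
\end{equation}
For $k\ge1$ we now choose $L=L(k)=\beta k^{s-1}$ and define
\begin{gather*}
S(k)=A_{L(k)/2}(2k),\qquad S^*(k)=\sup_{k/2\le k'\le3k/2}S(k')\quad(k\ge2),\\
\epsilon_\beta(k)^2=\sup_y\,L\int|\widehat{w_{y,L}}(\xi)|^2\jb{L(\xi-2k)}^{2\theta-2}\,d\xi .
\end{gather*}
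Since $L(k')/2\le L(k)$ for $k'\le3k/2$, Lemma \ref{lem:window} gives
\begin{equation}\label{AS}
A_L^*(2k)\le S^*(k).
\end{equation}

For large $k$, either $s=1$ or $L\ge1$. In both cases $\|w_{y,L}\|_{H^{s-1}}^2\le C_W(1+L)$ with $C_W$ independent of $\beta$; for $L\ge1$ this is \eqref{prod}. Splitting the integral at $|\xi|=k$, we get
\[
\epsilon_\beta(k)^2\le C_WL(1+L)\big(k^{2-2s}+(Lk)^{2\theta-2}\big)\le C_W(\beta+\beta^2)+Ck^{2s\theta-2}.
\]
As $s\theta<1$, it follows that
\begin{equation}\label{small}
\limsup_{k\to\infty}\epsilon_\beta(k)^2\le C_W(\beta+\beta^2).
\end{equation}

\begin{lem}\label{lem:trap}
There is $\epsilon_0>0$, depending only on $\theta$, with the following property. Let $k$ be large, with $\epsilon_\beta(k)\le\epsilon_0$. Let $y\in\R$, and let $\mu:\R\to[-1,1]$ satisfy $\|\mu-\sgn(\cdot-y)\|^2\le\epsilon_0^2L$. Then there are a real phase $\Theta=kx+\Theta_0$, a number $z\in\C$ and $u\in H^1$ such that, with
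\begin{equation}\label{mirror}
v=2L^{-1}\mu\cos2\Theta,\qquad Q=v+iw,
\end{equation}
we have
\begin{gather}
u''+(Q'-Q^2)u+zu=0,\label{eig}\\
\tfrac12\le\|u\|_{L^2(y-L,y+L)}\le\|u\|\le3,\qquad \|u'\|\le Ck,\label{size}\\
|c_{L/2}(y,2k)|\le\tfrac18S^*(k)+C(1+|\im z|).\label{gain}
\end{gather}
\end{lem}

\begin{proof}
Choose $\Theta_0$ so that $e^{-2i\Theta_0}c_{L/2}(y,2k)\ge0$. Consider the Dirac operator
\[
D\begin{pmatrix}a\\b\end{pmatrix}=\begin{pmatrix}-ia'-iQe^{-2i\Theta}b\\ ib'+iQe^{2i\Theta}a\end{pmatrix}.
\]
We have $Qe^{\mp2i\Theta}=L^{-1}\sgn(x-y)+r_\mp$, where
\[
r_\mp=L^{-1}\big(\mu-\sgn(x-y)\big)+L^{-1}\mu e^{\mp4i\Theta}+iwe^{\mp2i\Theta}.
\]
Accordingly $D=D_0+R$, where $R$ contains the terms $r_\mp$.

\emph{Step 1: an eigenfunction of $D$.} In this step we conjugate by the unitary map $\Psi\mapsto L^{1/2}\Psi(y+L\,\cdot)$ and multiply the operators by $L$. Then $H^\theta_L$ becomes $H^\theta$, the coefficient of $D_0$ becomes $\sgn x$, and the coefficients of $R$ become $\tilde r_\mp(x)=Lr_\mp(y+Lx)$. We claim that
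\[
\|\tilde r_\mp\|_{H^{\theta-1}_{\ul}}\le C_0\epsilon_0 .
\]
Replacing $\mu$ by the sign function changes $\tilde r_\mp$ by at most $2\epsilon_0$ in $L^2$. The function $e^{\mp4iLkx}\sgn x$ tends to zero in $H^{\theta-1}_{\ul}$ as $k\to\infty$, because the Fourier transform of $\chi_j\sgn$ is $O(\jb{\xi}^{-1})$ and $\theta<1$. Finally, the Fourier transform of $e^{-|x-j|}Lw(y+Lx)e^{-2iLkx}$ at $\tau$ has modulus $|\widehat{w_{y+jL,L}}(2k+\tau/L)|$. So this function and its conjugate have $H^{\theta-1}$ norm at most $\epsilon_\beta(k)$. Multiplying by $\chi_je^{|x-j|}\in H^1$ proves the claim. By \eqref{prod}, $\|R\|_{H^\theta\to H^{\theta-1}}\le C_0\epsilon_0$.

The operator $D_0$ is self-adjoint with domain $H^1(\R;\C^2)$. In the variables $a+b$ and $a-b$, its square is
\[
(-\pd_x^2+1-2\delta)\oplus(-\pd_x^2+1+2\delta).
\]
So $0$ is a simple isolated eigenvalue of $D_0$, with eigenfunction $\Psi_0=e^{-|x|}(1,1)$ and $\|\Psi_0\|^2=2$. The reduced resolvent $\mathcal G$ at $0$ maps $L^2$ to $H^1$. By duality it maps $H^{-1}$ to $L^2$, and by interpolation $H^{\theta-1}$ to $H^\theta$. It satisfies $D_0\mathcal GF=F-\frac12\jb{F,\Psi_0}\Psi_0$. If $\epsilon_0$ is small, the map
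\[
(\Phi,\zeta)\mapsto\big(\mathcal GF,-\tfrac12\jb{F,\Psi_0}\big),\qquad F=\zeta\Phi-R(\Psi_0+\Phi),
\]
is a contraction on a ball of radius $O(\epsilon_0)$ in $H^\theta\times\C$. At its fixed point, $D(\Psi_0+\Phi)=\zeta(\Psi_0+\Phi)$.

We return to the original variables and put $\psi_0=L^{-1/2}e^{-|x-y|/L}$. We have found $a,b$ and $\zeta\in\C$ such that
\begin{gather}
a'=i\zeta a-Qe^{-2i\Theta}b,\qquad b'=-i\zeta b-Qe^{2i\Theta}a,\label{dirac}\\
\|a-\psi_0\|_{H^\theta_L}+\|b-\psi_0\|_{H^\theta_L}+L|\zeta|\le C_0\epsilon_0 .\label{close}
\end{gather}
Since $L\ge\beta$, we have $\|Q\|_{L^2_{\ul}}+\|a\|_{H^\theta}+\|b\|_{H^\theta}\le C$. Then \eqref{prod} and \eqref{dirac} give
\begin{equation}\label{H1ab}
\|Qa\|+\|Qb\|+\|a\|_{H^1}+\|b\|_{H^1}\le C .
\end{equation}

\emph{Step 2: the Schr\"odinger eigenfunction.} Let
\[
u=e^{i\Theta}a+e^{-i\Theta}b,\qquad u_1=e^{i\Theta}a-e^{-i\Theta}b,\qquad z=(k+\zeta)^2 .
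\]
By \eqref{dirac}, $(\pd_x+Q)u=i(k+\zeta)u_1$ and $(\pd_x-Q)u_1=i(k+\zeta)u$. Eliminating $u_1$ gives \eqref{eig}. Moreover $\|u-2\psi_0\cos\Theta\|\le C_0\epsilon_0$, and $\|2\psi_0\cos\Theta\|_{L^2(y-L,y+L)}^2$ tends to $2(1-e^{-2})>1$ as $k\to\infty$. Together with \eqref{H1ab}, this gives \eqref{size}.

\emph{Step 3: the growth rate.} We pair \eqref{eig} with $\bar u$ and take imaginary parts:
\[
\jb{W-w_0,|u|^2}-\im\jb{Q^2,|u|^2}+\im z\,\|u\|^2=0 .
\]
Since $|u|^2=|a|^2+|b|^2+2\re(e^{-2i\Theta}\bar ab)$, it follows from \eqref{H1ab} and \eqref{prod} that
\[
|\re\jb{W,e^{-2i\Theta}\bar ab}|\le C(1+|\im z|).
\]
Write $\bar ab=\psi_0^2+(\bar a-\psi_0)b+\psi_0(b-\psi_0)$. By the choice of $\Theta_0$, we have $\jb{W,e^{-2i\Theta}\psi_0^2}=|c_{L/2}(y,2k)|$. By Lemma \ref{lem:bil}, \eqref{close}, \eqref{H1ab} and \eqref{AS}, the other two terms contribute at most $C_0\epsilon_0S^*(k)+C$. This proves \eqref{gain} if $\epsilon_0$ is small.
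\end{proof}

\subsection{Ill-posedness when $\M_s(W)=\infty$}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
Assume that $V+iW$ is admissible for every real $V\in H^{s-2}_{\ul}$. We must show that $\M_s(W)<\infty$.

By \eqref{small}, we can fix $\beta$ so small that $\epsilon_\beta(k)\le\epsilon_0$ for all large $k$. The function $v$ in \eqref{mirror} satisfies $\|\chi_jv\|\lsm L^{-1}$. If $|\mu'|\le2k$, then also $\|\chi_jv\|_{H^1}\lsm kL^{-1}$. Hence, with an absolute constant $C_1$,
\begin{equation}\label{vsize}
\|v\|_{H^{s-1}_{\ul}}\le C_1/\beta\qquad\text{if }s=1\text{ or }|\mu'|\le2k .
\end{equation}
Put $K_1=C_1/\beta$.

\emph{Step 1: a uniform bound.} Let $\mathcal B$ be the set of sequences $g=(g_j)_{j\in\Z}$ of real functions with $\|g_j\|_{H^{s-1}}\le K_1$. With the product topology, it is completely metrizable. Put $v_g=\sum_j\chi_jg_j\in H^{s-1}_{\ul}$. The sets
\[
\{g\in\mathcal B:\ v_g'+iW\text{ is }M\text{-admissible}\},\qquad M=1,2,\dots,
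\]
cover $\mathcal B$, and they are closed by Lemma \ref{lem:adm}(3). By Baire's theorem, one of them has an interior point $g^0$. By density, we may assume that $g^0$ has finitely many nonzero entries, all smooth and of norm less than $K_1$. Then $v_0=v_{g^0}\in C_c^\infty$.

A basic neighborhood of $g^0$ restricts only finitely many entries. Considering the sequences $g^0+(\chi_jv)_j$, we therefore find $M$, $\rho\ge1$ and $\delta_0>0$ such that $(v_0+v)'+iW$ is $M$-admissible for every real $v$ that satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\|v\|_{H^{s-1}_{\ul}}\le K_1$ and $v=0$ on $[-\rho,\rho]$;
\item[(b)] $\|v\|_{H^{s-1}_{\ul}}\le\delta_0$.
\end{enumerate}
From here on $C$ may also depend on $M$, $\rho$ and $v_0$. For $v$ and $Q$ as in \eqref{mirror},
\[
Q'-Q^2=\big((v_0+v)'+iW\big)+p,\qquad p=-Q^2-v_0'-iw_0,\qquad \|p\|_{L^1_{\ul}}\le C .
\]
So whenever this $v$ satisfies (a) or (b), Lemma \ref{lem:quasi} and \eqref{eig} give $|\im z|\le C$. If we can arrange this for all $y$ and all large $k$, then \eqref{gain} yields, for some $k_1\ge2$,
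\begin{equation}\label{iter}
S(k)\le\tfrac18S^*(k)+C\qquad\text{for }k\ge k_1 .
\end{equation}

\emph{Step 2: proof of \eqref{iter} for $s>1$.} Take $\mu=(1-\phi(x/\rho))\tanh(k(x-y))$. For large $k$ we have $|\mu'|\le2k$. Also $\|\mu-\sgn(\cdot-y)\|^2\le C\le\epsilon_0^2L$, because $L\to\infty$. So Lemma \ref{lem:trap} applies, and $v$ satisfies (a) by \eqref{vsize}.

\emph{Step 3: proof of \eqref{iter} for $s=1$, with a larger $\beta$.} Here $L=\beta$, and we take $\mu=\sgn(x-y)$. We first show that $S(k)=o(k)$. Let $|y|\ge Y\ge4(\rho+L)$, and put
\[
\tilde v=v\mathbf 1_{|x|>\rho},\qquad \tilde u=\phi\big(4(x-y)/|y|\big)u .
\]
Then $\tilde v$ satisfies (a) and equals $v$ near the support of $\tilde u$. By \eqref{eig} and \eqref{size}, $\|\tilde u\|\ge\frac12$ and
\[
\big\|\tilde u''+\big((v_0+\tilde v)'+iW+p\big)\tilde u+z\tilde u\big\|\le Ck/Y .
\]
Lemma \ref{lem:quasi} gives $|\im z|\le C(1+k/Y)$. By \eqref{gain},
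\[
|c_{L/2}(y,2k)|\le\tfrac18S^*(k)+C(1+k/Y)\qquad\text{for }|y|\ge Y,
\]
with $C$ independent of $Y$. The functions $w_{y,L/2}$ with $|y|\le Y$ form a compact subset of $L^1$. By \eqref{cw} and the Riemann--Lebesgue lemma, $c_{L/2}(y,2k)=o(k)$ uniformly for $|y|\le Y$. Thus $\Sigma=\limsup_{k\to\infty}S(k)/k$, which is finite by \eqref{cw}, satisfies $\Sigma\le\frac3{16}\Sigma+C/Y$. Letting $Y\to\infty$ gives $\Sigma=0$.

Now fix $\beta'\ge\max\{\beta,C_1/\delta_0\}$. By Lemma \ref{lem:window}, $A_{\beta'}(\xi)=o(\xi)$ as $\xi\to+\infty$. By \eqref{cw}, $\sup_y|\widehat{w_{y,\beta'}}(\xi)|\to0$. In the integral defining $\epsilon_{\beta'}(k)^2$, the region $|\xi-2k|\le N$ therefore contributes $o(1)$ for each fixed $N$. The rest contributes $O(N^{2\theta-2})$ by Plancherel's theorem. Hence $\epsilon_{\beta'}(k)\to0$, and Lemma \ref{lem:trap} applies with $\beta'$ in place of $\beta$. The new function $v$ satisfies (b) by \eqref{vsize}. This proves \eqref{iter}, with $S$ now defined using $\beta'$.

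\emph{Step 4: conclusion.} With $C$ as in \eqref{iter}, let $S_0=\max\{2C,\sup_{1\le k\le k_1}S(k)\}$. Suppose that $S(k)>S_0$ for some $k\ge1$. Then $k>k_1$, and $S^*(k)\ge8(S(k)-C)>4S(k)$. So there is $k'\in[1,3k/2]$ with $S(k')>4S(k)$. Repeating this $n$ times and using \eqref{cw}, we get $4^nS(k)\lsm(3/2)^nk$ for all $n$, which is impossible. Hence $S$ is bounded on $[1,\infty)$.

Since $L(k)\sim\jb{2k}^{s-1}$, Lemma \ref{lem:window} shows that $A_{\jb{\xi}^{s-1}}(\xi)$ is bounded for $\xi\ge2$. This quantity is even in $\xi$ because $W$ is real, and it is bounded for $|\xi|\le2$ by \eqref{cw}. Therefore $\M_s(W)<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} R. Bai, L. Campos and C. Ning, \emph{Regularization for the inhomogeneous nonlinear Schr\"odinger equation in one dimension}, arXiv:2611.28561.

\bibitem{BLW1} R. Bai, Y. Lian and Y. Wu, \emph{Regularization for the Schr\"odinger equation with rough potential: one-dimensional case}, arXiv:2510.25540.

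\bibitem{BLW2} R. Bai, Y. Lian and Y. Wu, \emph{Regularization for the Schr\"odinger equation with rough potential: high-dimensional case}, arXiv:2510.25555.

\bibitem{Ca1} R. Carles, \emph{On the Cauchy problem in Sobolev spaces for nonlinear Schr\"odinger equations with potential}, arXiv:math/0609391.

\bibitem{Ca2} R. Carles, \emph{Sharp weights in the Cauchy problem for nonlinear Schr\"odinger equations with potential}, arXiv:1409.5759.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Graduate Texts in Mathematics 194, Springer, 2000.

\bibitem{FLW} C. L. Fefferman, J. P. Lee-Thorp and M. I. Weinstein, \emph{Topologically protected states in one-dimensional systems}, Mem. Amer. Math. Soc. 247 (2017), no. 1173.

\bibitem{Ha} S. Hadama, \emph{Well-posedness in $L^2$ for nonlocal NLS in the full subcritical range of symbol growth}, arXiv:2603.28055.

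\bibitem{HL} M. Hairer and C. Labb\'e, \emph{A simple construction of the continuum parabolic Anderson model on $\R^2$}, Electron. Commun. Probab. 20 (2015), no. 43.

\bibitem{HM} R. O. Hryniv and Ya. V. Mykytyuk, \emph{Self-adjointness of Schr\"odinger operators with singular potentials}, arXiv:1111.0809.

\bibitem{JR} R. Jackiw and C. Rebbi, \emph{Solitons with fermion number $1/2$}, Phys. Rev. D 13 (1976), 3398--3409.

\bibitem{Ka1} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{Ka2} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{MWZ} N. J. Mauser, Y. Wu and X. Zhao, \emph{The cubic nonlinear Schr\"odinger equation with rough potential}, arXiv:2403.16772.

\bibitem{MM} V. Mikhailets and V. Molyboga, \emph{Schr\"odinger operators with complex singular potentials}, Methods Funct. Anal. Topology 19 (2013), 16--28.

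\bibitem{Mi} S. Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.

\bibitem{RS} T. Runst and W. Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, 1996.

\bibitem{SS} A. M. Savchuk and A. A. Shkalikov, \emph{Sturm--Liouville operators with singular potentials}, Math. Notes 66 (1999), 741--753.

\end{thebibliography}

\end{document}
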